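\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\oL}{\overline L}
\newcommand{\oH}{\overline H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Almost periodic correctors]{Almost periodic correctors for convex Hamilton--Jacobi equations and weakly coupled systems of obstacle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a periodic medium, the minimal action differs from its homogenized value by a bounded amount. We prove that this difference is asymptotically almost periodic along every ray. The result holds in any dimension, for continuous convex Hamiltonians and for optimal switching systems. It gives the next term in Burago's theorem on periodic metrics, and a first-order expansion in periodic homogenization at every point for convex or piecewise affine data. It also describes the large time behavior of solutions whose data have no recurrence. Examples show that infinitely many frequencies may be needed, and that the expansion can fail for analytic data.
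\end{abstract}

\maketitle

\section{Introduction}

We determine the form of the error in periodic homogenization of convex Hamilton--Jacobi equations and of weakly coupled systems of obstacle type. Cagnetti, Gomes and Tran \cite{CGT} estimated the speed of convergence of viscous approximations of these systems by the adjoint method, and asked how such estimates could be obtained in homogenization. For a single convex equation the size of the homogenization error is now known: after \cite{LPV,CI,MTY}, Tran and Yu \cite{TY} proved the optimal bound $O(\ep)$, using an idea of Burago \cite{Bu}. See \cite{SY} for the obstacle problem, and \cite{MT} for systems with random switching. These estimates leave open how the error behaves once it is divided by $\ep$. We address this question by variational methods.

\subsection{Outline of the paper}
For $i\in I:=\{1,\dots,k\}$ and a Lipschitz function $g$, consider
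\begin{equation}\label{sys}
\left\{\begin{aligned}
\max\Big\{\partial_t u_i^\ep+H_i\big(\tfrac x\ep,Du_i^\ep\big),\ \max_{j\ne i}\Big(u_i^\ep-u_j^\ep-\ep\psi_{ij}\big(\tfrac x\ep\big)\Big)\Big\}&=0&&\text{in }\R^n\times(0,\infty),\\
u_i^\ep(\cdot,0)&=g&&\text{in }\R^n .
\end{aligned}\right.
\end{equation}
Throughout the paper we assume (H\ref{prel}.1)--(H\ref{prel}.3) of Section \ref{prel}: the Hamiltonians are continuous, periodic and convex, with quadratic growth, and the switching costs are positive. For $k=1$ this is a single Hamilton--Jacobi equation, and to our knowledge the expansions below are new in that case too.

Let $X=\R^n\times I$, and let $m_T(a,b)$ be the least action needed to go from $a\in X$ to $b\in X$ in time $T$. This is the fundamental solution of \eqref{sys} with $\ep=1$. We denote by $\oL$ and $\oH$ the effective Lagrangian and Hamiltonian. \emph{Almost periodic} always means a uniform limit of trigonometric polynomials on $\R$. Our main result is the following.

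\begin{Theorem}\label{main}
For every $\omega\in\R^n$ and $a,b\in X$ there is an almost periodic function $\Psi_\omega(\,\cdot\,;a,b)$ such that
\[
m_T(a,b+T\omega)=T\,\oL(\omega)+\Psi_\omega(T;a,b)+o(1)\qquad\text{as }T\to\infty,
\]
locally uniformly in $(a,b)$.
\end{Theorem}

No condition is imposed on the direction $\omega$, on the regularity of $\oL$, or on the dynamics of the minimizers.

Burago \cite{Bu} proved that a periodic distance stays within a constant of its stable norm; see \cite{CS} for bounds on the constant. Theorem \ref{main} gives the next term.

\begin{Corollary}\label{metric}
Let $d_F$ be the distance of a continuous $\Z^n$-periodic Riemannian or Finsler metric $F$ on $\R^n$, and let $|\cdot|_{\rm st}$ be its stable norm. For all $x,y,\omega\in\R^n$, the function $d_F(y,x+T\omega)-T|\omega|_{\rm st}$ is the sum of an almost periodic function of $T$ and a function which vanishes as $T\to\infty$.
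\end{Corollary}

The homogenized solution of \eqref{sys} is
\begin{equation}\label{HL}
u(x,t)=\min_{\zeta\in\R^n}\Big\{g(\zeta)+t\,\oL\Big(\frac{x-\zeta}t\Big)\Big\}.
\end{equation}
We call $g$ \emph{star-shaped at} $\zeta_0$ if, for all $\zeta$ in a neighborhood of $\zeta_0$,
\begin{equation}\label{star}
g\big(\theta\zeta+(1-\theta)\zeta_0\big)\le\theta g(\zeta)+(1-\theta)g(\zeta_0),\qquad 0\le\theta\le1 .
\end{equation}
This holds at every point if $g$ is convex, or piecewise affine, or locally a minimum of finitely many convex functions.

\begin{Theorem}\label{hom}
For every Lipschitz $g$ we have $\|u_i^\ep-u\|_{L^\infty}\le C\ep$. Let $x\in\R^n$ and $t>0$, and suppose that $g$ is star-shaped at each minimizer in \eqref{HL}. Then there are almost periodic functions $\Psi_i(\,\cdot\,;y,s)$ such that
\[
u_i^\ep(x+\ep y,t+\ep s)=u(x,t)+\ep\,\Psi_i(1/\ep;y,s)+o(\ep)\qquad\text{as }\ep\to0,
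\]
locally uniformly in $(y,s)\in\R^n\times\R$.
\end{Theorem}

The next result concerns large times. For strictly convex Hamiltonians, convergence on the torus is due to Fathi \cite{F} in the smooth case; see \cite{DS} for the continuous case. In $\R^n$ it can fail \cite{BS}. Ichihara and Ishii \cite{II1,II2} prove it under recurrence assumptions on the data or conditions on the extremal curves.

\begin{Theorem}\label{large}
Let $\ep=1$, $P\in\R^n$ and $\omega\in\partial\oH(P)$. Assume that $g(x)-P\cdot x$ is bounded below, and that one of the following holds:
\begin{itemize}
\item[(a)] $\oH$ is differentiable at $P$;
\item[(b)] $\liminf_{|x|\to\infty}(g(x)-P\cdot x)/|x|>0$.
\end{itemize}
Then $u^1_i(x+t\omega,t)=t\,\oL(\omega)+\Psi_i(t;x)+o(1)$ as $t\to\infty$, locally uniformly in $x$, with $\Psi_i(\,\cdot\,;x)$ almost periodic. If moreover $\omega=0$ and each $H_i(y,\cdot)$ is strictly convex, then $u^1_i(\cdot,t)+t\oH(P)$ converges locally uniformly.
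\end{Theorem}

All these results follow from one inequality, Theorem \ref{insert}. It says that a long minimizer with mean velocity close to $\omega$ can be prolonged by the time $\tau$ and the displacement $\tau\omega$ at the cost $\tau\oL(\omega)+\delta$, for every large $\tau$ in a Bohr set. Burago's construction gives such an inequality with a constant in place of $\delta$. The difficulty is that minimizers may deviate from straight lines by unbounded amounts, while the displacement has to be matched to within a small error. The proof has three steps.

\smallskip
\textbf{Step I: Loops.} We cut orbits in the support of a Mather measure and close the pieces up with small jumps. The displacements and durations of a fixed number of these loops form a set $A\subset\Z^{n+1}$. It has bounded gaps along a subspace, and it is symmetric in the Bohr topology (see the proof of Proposition \ref{closing}).

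\smallskip
\textbf{Step II: Sumsets.} The gaps of $A$ may grow without bound as the jumps get smaller. Nevertheless, ten copies of $A$ always add up to the lattice points that we need (Proposition \ref{sumset}).

\smallskip
\textbf{Step III: Insertion.} The number of jumps therefore depends only on $n$, and their total cost is small. We insert the loops into the given minimizer (Proposition \ref{chain}).

\medskip
Section \ref{prel} collects preliminary estimates, Sections \ref{secsum} and \ref{secloop} carry out these steps, and Section \ref{secproof} proves the theorems. Section \ref{secex} shows that almost periodicity cannot be improved to quasi-periodicity, and that \eqref{star} cannot be replaced by smoothness. We do not obtain a rate for the $o(1)$ terms, nor uniformity in $\omega$.

\section{The minimal action}\label{prel}

We assume that, for all $i\ne j$ in $I$ (only the first two conditions are present if $k=1$),
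\begin{itemize}
\item[(H\ref{prel}.1)] $H_i\in C(\T^n\times\R^n)$, and $H_i(y,\cdot)$ is convex;
\item[(H\ref{prel}.2)] $\Lambda^{-1}|p|^2-\Lambda\le H_i(y,p)\le\Lambda|p|^2+\Lambda$ for some $\Lambda\ge1$;
\item[(H\ref{prel}.3)] $\psi_{ij}\in C(\T^n)$ and $\psi_{ij}>0$.
\end{itemize}
In Theorems \ref{hom} and \ref{large}, coercivity can replace (H\ref{prel}.2). Indeed, the solutions are uniformly Lipschitz, so $H_i$ can be modified for large $|p|$ as in \cite{TY}. The Legendre transforms $L_i(y,v)$ are continuous, convex in $v$, and satisfy bounds of the form (H\ref{prel}.2).

For $a=(y,j)$ and $b=(x,i)$ in $X$, we write $a+z=(y+z,j)$ and $b-a=x-y$. We set $\dist(a,b)=|x-y|$ if $i=j$, and $\dist(a,b)=|x-y|+1$ otherwise.

A \emph{path} of duration $T$ consists of an absolutely continuous curve $\gamma:[0,T]\to\R^n$, switching times $0\le s_1\le\dots\le s_q\le T$, and modes $i_0,\dots,i_q$ with $i_l\ne i_{l-1}$. It goes from $(\gamma(0),i_0)$ to $(\gamma(T),i_q)$. If $i(s)$ is the mode at time $s$, its action is
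\[
\int_0^TL_{i(s)}(\gamma,\dot\gamma)\,ds+\sum_{l=1}^q\psi_{i_li_{l-1}}(\gamma(s_l)).
\]
The infimum of the action over paths from $a$ to $b$ is $m_T(a,b)$. It is unchanged when $a$ and $b$ are translated by the same vector of $\Z^n$, and
\begin{equation}\label{semi}
m_{T+S}(a,b)=\inf_{c\in X}\{m_T(a,c)+m_S(c,b)\},\qquad m_T(a,b)\ge\frac{|b-a|^2}{CT}-CT .
\end{equation}
By dynamic programming and comparison (see \cite{CE,IK,BC}), the viscosity solution of \eqref{sys} is
\begin{equation}\label{rep}
u_i^\ep(x,t)=\inf_{(\zeta,j)\in X}\Big\{g(\zeta)+\ep\,m_{t/\ep}\big((\zeta/\ep,j),(x/\ep,i)\big)\Big\}.
\end{equation}
This formula is all that we use about $u^\ep$. By \eqref{semi}, the infimum can be restricted to $|x-\zeta|\le Rt$, with $R$ independent of $x,t,\ep$.

\subsection{The classical estimates}
For $R\ge1$, let $\mathcal D_R$ be the set of triples $(T,a,b)$ with $T\ge1$ and $|b-a|\le RT$.

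\begin{Lemma}\label{lip}
If $(T,a,b)\in\mathcal D_R$, every path from $a$ to $b$ of duration $T$ and action at most $m_T(a,b)+1$ satisfies $\int_0^T|\dot\gamma|^2\le C_RT$. Moreover, $m$ is Lipschitz continuous on $\mathcal D_R$.
\end{Lemma}

\begin{proof}
The first claim follows by comparison with a straight line. A change of mode costs at most $\max\psi_{ij}$, and for fixed modes $\mathcal D_R$ is convex. So it is enough to compare triples with the same modes and $0<r:=|T'-T|+|a'-a|+|b'-b|\le1/4$.

Take a path from $a$ to $b$ with action at most $m_T(a,b)+r$, and traverse it in time $T'-r$. Its speed is multiplied by a factor $\lambda\in[1,1+4r/T]$. By convexity and quadratic growth,
\[
|\lambda^{-1}L_i(y,\lambda v)-L_i(y,v)|\le C(\lambda-1)(1+|v|^2),
\]
so the action changes by at most $C_Rr$. Two straight segments of duration $r/2$ correct the endpoints at a cost of at most $Cr$.
\end{proof}

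Stromquist and Woodall \cite{SW} proved that, given $q$ nonatomic probability measures on an interval and $\lambda\in[0,1]$, some union of at most $q$ intervals has measure $\lambda$ for all of them. Applying this to the normalized densities $1+|F|$ and $1+|F|+F_l$, $1\le l\le D$, gives the following form of Burago's cutting lemma.

\begin{Lemma}\label{cut}
Let $J$ be a compact interval, $F\in L^1(J;\R^D)$ and $\lambda\in[0,1]$. There is a union $J'\subset J$ of at most $D+1$ disjoint intervals with $\int_{J'}F=\lambda\int_JF$.
\end{Lemma}

The next proposition adapts \cite{Bu,TY} to systems.

\begin{Proposition}\label{burago}
There is a convex function $\oL$ with quadratic growth such that
\[
\Big|m_T(a,b)-T\,\oL\Big(\frac{b-a}T\Big)\Big|\le C_R\qquad\text{on }\mathcal D_R .
\]
\end{Proposition}

\begin{proof}
Put $o=(0,1)\in X$ and $M(T,x)=m_T(o,o+x)$. By periodicity and Lemma \ref{lip}, we have $|m_T(a,b)-M(T,b-a)|\le C_R$ on $\mathcal D_R$. Hence
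\[
M(T+S,x+y)\le M(T,x)+M(S,y)+C_R\qquad(T,S\ge1,\ |x|\le RT,\ |y|\le RS).
\]
By Fekete's lemma, $\oL(\omega):=\lim_{T\to\infty}M(T,T\omega)/T$ exists, and $T\oL(\omega)\le M(T,T\omega)+C_R$ for $|\omega|\le R$. The same inequality shows that $\oL$ is convex. It inherits the growth of the $L_i$.

For the opposite bound, let $N\ge T$, and take a path of duration $N$ from $o$ to $o+N\omega$ with action at most $M(N,N\omega)+1$. Parametrize it so that each switching occupies a unit interval, on which time and position are constant and the accumulated action grows linearly. Apply Lemma \ref{cut}, with $\lambda=T/N$, to the derivative of (time, position, accumulated action), and discard incomplete switchings. We get $q\le n+3$ subpaths with total duration $T$, total displacement $T\omega$, and total action at most $\lambda(M(N,N\omega)+1)$.

Translate each subpath by a lattice vector, so that it starts within distance $\sqrt n$ of the sum of the displacements of the preceding ones. Join $o$, the subpaths and $o+T\omega$ by straight segments of unit duration, switching where necessary. Together with Lemma \ref{lip}, this gives
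\[
M(T,T\omega)\le M(T+q+1,T\omega)+C_R\le\frac TN\big(M(N,N\omega)+1\big)+C_R.
\]
Now let $N\to\infty$.
\end{proof}

We define $\oH$ as the Legendre transform of $\oL$.

\begin{Lemma}\label{reduced}
For every $P\in\R^n$ there is a Lipschitz periodic function $v:X\to\R$ such that
\[
\ell(a,b):=m_1(a,b)-P\cdot(b-a)+\oH(P)+v(a)-v(b)\ge0\qquad\text{for all }a,b\in X.
\]
\end{Lemma}

\begin{proof}
For integers $N\ge1$ let $h_N(a,b)=m_N(a,b)-P\cdot(b-a)+N\oH(P)$, and put $v(b)=\inf_{N,a}h_N(a,b)$. By \eqref{semi}, the infimum can be restricted to $|b-a|\le RN$ for a large $R$. There $h_N\ge-C_R$, by Proposition \ref{burago}. So $v$ is finite, and it is Lipschitz by Lemma \ref{lip}. Finally, \eqref{semi} gives $v(b)\le v(a)+h_1(a,b)$.
\end{proof}

\subsection{A criterion for almost periodicity}
For $\theta\in\R^s$, let $\|\theta\|$ be its distance to $\Z^s$ in the norm $|\cdot|_\infty$. A \emph{Bohr set} is a set of the form
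\[
B(\theta,\rho)=\{\tau\in\R:\|\tau\theta\|<\rho\},\qquad\theta\in\R^s,\quad s\ge1,\quad\rho>0 .
\]
A Bohr set is relatively dense, and finitely many of its translates cover $\R$. A finite intersection of Bohr sets contains a Bohr set.

\begin{Lemma}\label{ap}
Let $U$ be bounded and continuous on a half-line $[T_*,\infty)$. Suppose that for every $\delta>0$ there are a Bohr set $B$ and a number $T_0$ such that
\[
U(T+\tau)\le U(T)+\delta\qquad\text{for all }T\ge T_0,\quad\tau\in B\cap[T_0,\infty).
\]
Then $U=\Psi+o(1)$ at infinity, with $\Psi$ almost periodic.
\end{Lemma}

\begin{proof}
Write $B=B(\theta,\rho)$ and $B_\delta=B(\theta,\rho/4)$. Two points in a translate of $B(\theta,\rho/2)$ differ by an element of $B$. Hence the upper and lower limits of $U$ along such a translate differ by at most $\delta$. Covering $\R$ by finitely many translates of $B_\delta$, we find $T_\delta$ such that
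\begin{equation}\label{twosided}
|U(T+\tau)-U(T)|\le2\delta\qquad\text{if }\tau\in B_\delta\text{ and }T,\,T+\tau\ge T_\delta .
\end{equation}
Choose $\tau_l\to\infty$ with $\|\tau_l\theta\|\to0$ for each of the vectors $\theta$ associated with $\delta=1,\frac12,\frac13,\dots$. By \eqref{twosided}, $U(\cdot+\tau_l)$ converges locally uniformly on $\R$ to a function $\Psi$. For these $\delta$ we have $|\Psi-U|\le2\delta$ on $[T_\delta,\infty)$, and $|\Psi(\cdot+\tau)-\Psi|\le2\delta$ on $\R$ for all $\tau\in B_\delta$. By Bohr's theorem, $\Psi$ is almost periodic.
\end{proof}

\begin{Remark}\label{unif}
The supremum of an almost periodic function equals its upper limit at infinity. Hence $\Psi$ is unique. If $U$ depends on a parameter and is Lipschitz in it, uniformly for large $T$, then so is $\Psi$, and the convergence is locally uniform in the parameter. By Lemma \ref{lip}, it is therefore enough to prove Theorems \ref{main}, \ref{hom} and \ref{large} pointwise.
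\end{Remark}

\section{A result on sumsets}\label{secsum}

For a subset $A$ of an abelian group, $jA$ denotes the set of sums of $j$ elements of $A$. We recall the lemma of Bogolyubov \cite{Bo}.

\begin{Lemma}\label{bog}
Let $F$ be a subset of density $\beta>0$ in a finite abelian group. There is a set $\Gamma$ of at most $\beta^{-2}$ characters such that $x\in F+F-F-F$ whenever $\operatorname{Re}\chi(x)\ge0$ for all $\chi\in\Gamma$.
\end{Lemma}

\begin{proof}
Let $c_\chi$ be the Fourier coefficients of the indicator of $F$, so that $c_1=\beta$ and $\sum|c_\chi|^2=\beta$. Let $\Gamma=\{\chi\ne1:|c_\chi|^2\ge\beta^3\}$. The number of representations of $x$ is a positive multiple of
$\sum|c_\chi|^4\operatorname{Re}\chi(x)\ge\beta^4-\beta^3(\beta-\beta^2)>0$.
\end{proof}

It is known that sums of dense sets contain large pieces of translated Bohr sets; see \cite{BFW}. The first step below is a version of this fact. Condition (A3) then allows us to remove the translation.

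\begin{Proposition}\label{sumset}
Let $V\subset\R^D$ be a linear subspace, $e\in V\setminus\{0\}$ and $A\subset\Z^D$. Assume that:
\begin{itemize}
\item[(A1)] $\sup_{w\in A}\dist(w,V)<\infty$;
\item[(A2)] there is $R_0\ge1$ such that, for each $y\in V$, $\dist(\tau e+y,A)\le R_0$ for all large $\tau$;
\item[(A3)] $\inf_{w^*\in A}\|\Theta(w+w^*)\|=0$ for every $w\in A$ and every linear map $\Theta:\R^D\to\R^s$, $s\ge1$.
\end{itemize}
Then there are a linear map $\Theta$ and numbers $\rho,\tau_0>0$ with the following property. If $w\in\Z^D$, $\|\Theta w\|<\rho$, and $|w-\tau e|<\rho$ for some $\tau\ge\tau_0$, then $w\in10A$.
\end{Proposition}

\begin{proof}
Let $d=\dim V$. After permuting the coordinates, write $w=(w',w'')\in\R^d\times\R^{D-d}$, so that $V=\{w''=Gw'\}$ with $G$ linear. Put $w^\perp=w''-Gw'$. By (A1), $|w^\perp|_\infty\le C_0$ on $A$. Observe that
\begin{equation}\label{rigid}
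w\in\Z^D,\quad w'=0,\quad|w^\perp|_\infty<1\quad\Longrightarrow\quad w=0 .
\end{equation}

\textbf{Step I: Pieces of a Bohr set.} We find a linear map $\Theta_1$ such that for every $R$ there is $b\in4A$ with
\begin{equation}\label{piece}
b+x\in4A\quad\text{whenever}\quad x\in\Z^D,\quad|x'|_\infty\le R,\quad|x^\perp|_\infty\le\tfrac12,\quad\|\Theta_1x\|\le\tfrac18 .
\end{equation}
Let $M$ be a large integer; the constants $c>0$ below do not depend on $M$. Apply (A2), with a common $\tau$, to the points $y\in V$ with $y'\in3R_0\Z^d\cap[0,M/2]^d$. We obtain at least $cM^d$ points $w\in A$ whose projections $w'$ are distinct and form a set of $|\cdot|_\infty$-diameter less than $M$. By the pigeonhole principle, they contain a subset $A_M$ of at least $cM^d$ points on which $w^\perp$ varies by at most $1/16$.

Let $F_0=\{w':w\in A_M\}$. Since $F_0+F_0$ has at most $(2M)^d$ elements, there is $y_M\in\Z^d$ for which $F:=F_0\cap(y_M-F_0)$ has at least $cM^d$ elements. As $F=y_M-F$,
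\[
4F=2y_M+(F+F-F-F).
\]
Apply Lemma \ref{bog} to the image of $F$ in $(\Z/3M\Z)^d$. It gives $\theta^M_1,\dots,\theta^M_q\in[0,1]^d$, with $q$ independent of $M$, such that every $x'\in\Z^d$ with $\max_j\|\theta_j^M\cdot x'\|\le1/4$ is congruent modulo $3M$ to an element of $F+F-F-F$. Such an element has $|\cdot|_\infty$-norm less than $2M$, so the congruence is an equality if $|x'|_\infty\le M$.

Along a subsequence, $\theta_j^M\to\theta_j$. Set $\Theta_1x=(\theta_j\cdot x')_{j\le q}$. Given $R$, take $M$ large in this subsequence, and choose $b\in4A_M$ with $b'=2y_M$. For $x$ as in \eqref{piece} there is then $\tilde b\in4A_M$ with $\tilde b'=b'+x'$. Since $|(\tilde b-b-x)^\perp|_\infty\le\frac14+\frac12$, we get $\tilde b=b+x$ from \eqref{rigid}.

\textbf{Step II: Removing the translation.} Let
\[
C_1=20C_0+4,\qquad\Theta w=(\Theta_1w,\ w^\perp/C_1),\qquad\rho_1=\frac1{8C_1}.
\]
Property (A3) passes from $A$ to $5A$. Since a torus is totally bounded, there is a \emph{finite} set $Z\subset5A$ such that
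\begin{equation}\label{net}
\min_{z\in Z}\|\Theta(p+z)\|<\rho_1\qquad\text{for every }p\in5A .
\end{equation}
Fix $R=R_0+1+\max_{z\in Z}|z|_\infty$, and take $b$ from Step I. Let $\bar b\in V$ satisfy $\bar b'=b'$. By (A2) there is $\tau_0$ such that for each $\tau\ge\tau_0$ some $a\in A$ satisfies $|a-\tau e+\bar b|\le R_0$. Take $\rho\le\rho_1$ so small that $\dist(w,V)<\rho$ implies $|w^\perp|_\infty\le1$.

Let $w$ and $\tau$ be as in the statement. Choose $a$ as above, and then $z\in Z$ by \eqref{net} with $p=b+a$. The lattice point $x=w-b-a-z$ satisfies
\[
|x'|_\infty\le R,\qquad\|\Theta x\|<2\rho_1\le\tfrac18,\qquad|x^\perp|_\infty\le10C_0+1<C_1/2 .
\]
The last two bounds give $|x^\perp|_\infty=C_1\|x^\perp/C_1\|\le1/4$. By \eqref{piece},
\[
w=(b+x)+a+z\in4A+A+5A.\qedhere
\]
\end{proof}

\section{Prolonging minimizers}\label{secloop}

Fix $\omega\in\R^n$ and $P\in\partial\oL(\omega)$, and let $\ell$ be given by Lemma \ref{reduced}. It is continuous, nonnegative and periodic, and $\ell(a,b)\ge|b-a|^2/C-C$. The \emph{cost} of a chain $a_0,\dots,a_N$ in $X$ is $\sum_{j<N}\ell(a_j,a_{j+1})$. The least cost of a chain with $N$ steps from $a$ to $b$ is attained, and equals
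\begin{equation}\label{ellN}
\ell_N(a,b)=m_N(a,b)-P\cdot(b-a)+N\oH(P)+v(a)-v(b).
\end{equation}

Let $Y=X/\Z^n$, with the quotient distance. Let $\Omega$ be the set of sequences $\alpha=(a_j)_{j\ge0}$ with $\ell(a_j,a_{j+1})=0$ for all $j$, modulo translations by $\Z^n$. Their steps are uniformly bounded, so $\Omega$ is compact and metrizable in the product topology. Denote by $S$ the shift on $\Omega$, by $\pi\alpha\in Y$ the class of $a_0$, and put
\[
f_N(\alpha)=(a_N-a_0,N)\in\R^{n+1},\qquad e=(\omega,1),\qquad\kappa=(n+2)^2 .
\]
Then $f_N=\sum_{j<N}f_1\circ S^j$. Let $\mathcal M$ be the set of $S$-invariant probability measures $\mu$ on $\Omega$ with $\int f_1\,d\mu=e$. These are the minimizing measures of Mather \cite{Ma} with rotation vector $\omega$, in discrete time. They need not be ergodic.

\subsection{Loops}
Let $\mu\in\mathcal M$, $K=\supp\mu$ and $0<r<1/8$. An \emph{$r$-loop} is a quadruple $(\alpha,N,\beta,M)$, with $\alpha,\beta\in K$ and integers $N,M\ge0$, such that
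\[
\dist(\pi S^N\alpha,\pi\beta)<r,\qquad\dist(\pi S^M\beta,\pi\alpha)<r .
\]
The vector $f_N(\alpha)+f_M(\beta)$ is within distance $2r$ of a unique point of $\Z^{n+1}$, which we call the \emph{class} of the loop. Let $\mathcal L$ be the set of these classes. Note that $0\in\mathcal L$.

\begin{Proposition}\label{closing}
There is a Bohr set $B$ such that, for every large integer $\tau\in B$, the point $z\in\Z^n$ nearest to $\tau\omega$ satisfies $|z-\tau\omega|<r$, and $(z,\tau)$ is the sum of the classes of $10\kappa$ $r$-loops.
\end{Proposition}

The point is that the number $10\kappa$ does not depend on $r$.

\begin{proof}
We check the hypotheses of Proposition \ref{sumset} for $A=\kappa\mathcal L$.

\textbf{Step I: Reversing a loop.} Let $\Theta:\R^{n+1}\to\R^s$ be linear. The map $(\alpha,\theta)\mapsto(S\alpha,\theta+\Theta f_1(\alpha))$ on $K\times\T^s$ preserves the product of $\mu$ and Lebesgue measure, which has full support. By Poincar\'e's recurrence theorem, for every $\alpha\in K$ there are $\alpha_l\in K$ and $N_l\to\infty$ with
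\begin{equation}\label{rec}
\alpha_l\to\alpha,\qquad S^{N_l}\alpha_l\to\alpha,\qquad\|\Theta f_{N_l}(\alpha_l)\|\to0 .
\end{equation}
In particular $f_{N_l}(\alpha_l)=w_l+o(1)$, where $w_l\in\Z^{n+1}$ and $\|\Theta w_l\|\to0$.

Let $(\alpha,N,\beta,M)$ be an $r$-loop of class $w$, and choose $\beta_l,M_l,\tilde w_l$ for $\beta$ in the same way. For large $l$,
\[
(S^N\alpha_l,\ N_l-N,\ S^M\beta_l,\ M_l-M)
\]
is an $r$-loop, because its two gaps converge to those of the given loop. Its class is $w_l+\tilde w_l-w$. Thus (A3) holds for $\mathcal L$, and hence for $A$.

\textbf{Step II: Closing a segment.} We claim that
\begin{equation}\label{close}
\sup\{\dist(f_N(\alpha),\mathcal L):\alpha\in K,\ N\ge0\}<\infty .
\end{equation}
Cover $Y$ by finitely many open sets of diameter less than $r$. If $\pi\alpha\in O$ and $\pi S^N\alpha\in O'$ for two of these sets, then \eqref{rec} provides $\beta\in K$ and $M$ with $\pi\beta\in O'$ and $\pi S^M\beta\in O$. Fix one such $(\beta,M)$ for each pair $(O,O')$ that occurs. One of these finitely many segments completes any given $(\alpha,N)$ to an $r$-loop. This proves \eqref{close}.

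\textbf{Step III: The directions of unbounded deviation.} Put $\xi_N(\alpha)=a_N-a_0-N\omega$, so that $f_N=(\xi_N,0)+Ne$. Let $Q\subset\R^n$ be the closed convex hull of $\{\xi_N(\alpha):\alpha\in K,\ N\ge0\}$. We show that $Q=-Q$.

Suppose that $p\cdot\xi\le h$ for all $\xi\in Q$. The function $\phi=\sup_{N\ge0}p\cdot\xi_N$ takes values in $[0,h]$ on $K$, and
\[
\phi\ge p\cdot\xi_1+\phi\circ S .
\]
Both sides have the same integral, so they agree $\mu$-almost everywhere. Therefore $p\cdot\xi_N=\phi-\phi\circ S^N\ge-h$ almost everywhere, and by continuity $p\cdot\xi_N\ge-h$ on $K$. So every closed half-space containing $Q$ contains $-Q$.

The recession cone of $Q$ is thus a linear subspace $E\subset Q$, and $Q$ lies within bounded distance of $E$. Set $V=(E\times\{0\})+\R e$. All the vectors $f_N(\alpha)$, $\alpha\in K$, lie within bounded distance of $V$, and (A1) follows.

\textbf{Step IV: Bounded gaps.} Let $\mathcal C$ be the convex hull of $\{f_N(\alpha):\alpha\in K,\ N\ge0\}$. Its closure contains $te$ for all $t\ge0$, because $\int f_N\,d\mu=Ne$. Let $y=(\xi,0)+\sigma e\in V$, with $\xi\in E$. Since $2\xi\in Q$, the set $\mathcal C$ contains a point $(\xi',0)+\sigma'e$ with $|\xi'-2\xi|\le1$. Taking the midpoint of this point and $(2\tau+2\sigma-\sigma')e$, we see that for all large $\tau$ some point of $\mathcal C$ is within distance $1$ of $\tau e+y$.

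By Carath\'eodory's theorem, a point of $\mathcal C$ is a sum of $n+2$ vectors $\lambda f_N(\alpha)$ with $\lambda\in[0,1]$. For each of them, apply Lemma \ref{cut} to the function $t\mapsto f_1(S^{\lfloor t\rfloor}\alpha)$ on $[0,N]$, and round the endpoints of the resulting $n+2$ intervals to integers. This shows that every point of $\mathcal C$ is within a fixed distance of a sum of $\kappa$ vectors $f_{N'}(\alpha')$, $\alpha'\in K$. Together with \eqref{close}, this gives (A2).

\textbf{Step V: Conclusion.} Let $\Theta,\rho,\tau_0$ be given by Proposition \ref{sumset}. For $w=(z,\tau)$,
\[
|w-\tau e|\le\sqrt n\,\|\tau\omega\|,\qquad\|\Theta w\|\le\|\tau\Theta e\|+C\|\tau\omega\| .
\]
Both quantities are less than $\min(\rho,r)$ when $\tau$ belongs to a suitable Bohr set.
\end{proof}

\subsection{Insertion of the loops}
Passing near recurrent minimizing orbits and spending extra time there is a classical idea in the study of large times \cite{F,DS}. Proposition \ref{closing} lets us prescribe the extra displacement as well.

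\begin{Proposition}\label{chain}
For every $\delta>0$ there are $\eta,\tau_0>0$ and a Bohr set $B$ with the following property. If $\tau\in B$ is an integer, $\tau\ge\tau_0$, and $z\in\Z^n$ is nearest to $\tau\omega$, then $|z-\tau\omega|\le\delta$ and
\[
\ell_{N+\tau}(a,b+z)\le\ell_N(a,b)+\delta
\]
for all $N,a,b$ such that
\begin{equation}\label{host}
N\ge1/\eta,\qquad\ell_N(a,b)\le\eta N,\qquad|b-a-N\omega|\le\eta N .
\end{equation}
\end{Proposition}

\begin{proof}
The set $\{\ell=0\}$ is compact modulo $\Z^n$. So we can fix $0<r<\min(\delta,1/8)$ such that
\begin{equation}\label{jump}
\ell(p,q)=0,\quad\dist(p,p')\le3r,\quad\dist(q,q')\le3r\quad\Longrightarrow\quad\ell(p',q')\le\frac\delta{30\kappa}.
\end{equation}
For $\mu\in\mathcal M$ let $Y_\mu=\pi(\supp\mu)$. The compact subsets of $Y$ are totally bounded in the Hausdorff distance. Hence there is a finite set $\mathcal M_0\subset\mathcal M$ such that every $Y_\mu$ is at Hausdorff distance less than $r/2$ from some $Y_{\mu_0}$, $\mu_0\in\mathcal M_0$. Choose $B$ and $\tau_0$ so that Proposition \ref{closing} applies to all $\mu_0\in\mathcal M_0$.

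\textbf{Step I: Long minimizers visit a whole support.} We claim that, if $\eta$ is small, for every minimizing chain satisfying \eqref{host} there is $\mu_0\in\mathcal M_0$ such that the chain passes, modulo $\Z^n$, at distance less than $r$ from each point of $Y_{\mu_0}$.

Otherwise, take counterexamples $a^l_0,\dots,a^l_{N_l}$ with $\eta=1/l$. Let $\nu_l$ be the average of the Dirac masses at the pairs $(a_j^l,a_{j+1}^l)$ in $(X\times X)/\Z^n$. Since $\int\ell\,d\nu_l\to0$, the integrals $\int|b-a|^2\,d\nu_l$ are bounded. A subsequence therefore converges weakly to a probability measure $\nu$ with
\[
\int\ell\,d\nu=0,\qquad\int(b-a)\,d\nu=\omega .
\]
Its two marginals on $Y$ coincide, because $N_l\to\infty$. Disintegrating $\nu$ with respect to the first marginal, we obtain a stationary Markov chain whose steps have law $\nu$. The law $\mu$ of this chain belongs to $\mathcal M$, and $Y_\mu$ is the support of the marginal. By weak convergence and compactness of $Y_\mu$, for large $l$ the $l$-th chain passes at distance less than $r/2$ from every point of $Y_\mu$. This contradicts the choice of $\mathcal M_0$.

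\textbf{Step II: Surgery.} Let $a_0,\dots,a_N$ be a minimizing chain satisfying \eqref{host}, and let $\mu_0$ be as in Step I. Write $(z,\tau)$ as the sum of the classes of $10\kappa$ $r$-loops for $\mu_0$.

Consider one of them, $(\alpha,N',\beta,M')$, of class $(z',N'+M')$. If $N'+M'=0$, its class is zero and we ignore it. Otherwise, choose an index $j$ and representatives $(p_l)$ of $\alpha$ and $(q_l)$ of $\beta$ with $\dist(a_j,p_0)<r$ and $\dist(p_{N'},q_0)<r$. Then $\dist(q_{M'},p_0+z')<r$. In the chain
\[
p_0,\dots,p_{N'},q_1,\dots,q_{M'}
\]
replace the first term by $a_j$ and the last by $a_j+z'$. At most three steps can now have positive cost, and \eqref{jump} applies to each of them. We have built a chain with $N'+M'$ steps from $a_j$ to $a_j+z'$, of cost at most $\delta/(10\kappa)$.

Insert it at $a_j$, and translate the rest of the original chain by $z'$. The original points are unchanged modulo $\Z^n$, so the same can be done for all the loops. The resulting chain goes from $a$ to $b+z$ in $N+\tau$ steps, and costs at most $\ell_N(a,b)+\delta$.
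\end{proof}

\begin{Theorem}\label{insert}
For every $\omega\in\R^n$ and $\delta>0$ there are $\eta,T_0>0$ and a Bohr set $B$ such that
\[
m_{T+\tau}(a,b+\tau\omega)\le m_T(a,b)+\tau\oL(\omega)+\delta
\]
whenever $T\ge T_0$, $|b-a-T\omega|\le\eta T$ and $\tau\in B\cap[T_0,\infty)$.
\end{Theorem}

\begin{proof}
We may assume $\delta,\eta\le1$. It is enough to obtain the error $C\delta$, with $C$ independent of $\delta$. Let $N=\lfloor T\rfloor-1$. Splitting an almost optimal path at time $T-N$ and using Lemma \ref{lip}, we find $a'$ with
\[
m_{T-N}(a,a')+m_N(a',b)\le m_T(a,b)+\delta,\qquad|a'-a|\le C\sqrt T .
\]
For large $T$ we have $|b-a'-N\omega|\le2\eta N$. Since $\oL(\omega)=P\cdot\omega-\oH(P)$, Proposition \ref{burago} and \eqref{ellN} give $\ell_N(a',b)\le C+C\eta N$. So Proposition \ref{chain} applies to $(N,a',b)$ if $\eta$ is small and $T_0$ is large.

Add the frequency $1$ to the Bohr set of that proposition, and decrease its radius. Every $\tau$ in the new Bohr set is then within $\delta$ of an integer $\tau'$ in the old one. With the corresponding $z$, \eqref{ellN} yields
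\[
m_{N+\tau'}(a',b+z)\le m_N(a',b)+P\cdot z-\tau'\oH(P)+\delta\le m_N(a',b)+\tau\oL(\omega)+C\delta .
\]
Add $m_{T-N}(a,a')$ and use \eqref{semi}. Finally, by Lemma \ref{lip}, replacing $(\tau',z)$ with $(\tau,\tau\omega)$ costs at most $C\delta$.
\end{proof}

\section{Homogenization and large time behavior}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $U(T)=m_T(a,b+T\omega)-T\oL(\omega)$ is continuous and bounded for $T\ge1$, by Lemma \ref{lip} and Proposition \ref{burago}. By Theorem \ref{insert}, it satisfies the hypothesis of Lemma \ref{ap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
We may assume $\omega\ne0$. Take $k=1$ and $L=F^2/2$. Then $m_T=d_F^2/(2T)$ and $\oL=|\cdot|_{\rm st}^2/2$. By Theorem \ref{main},
\[
d_F(y,x+T\omega)=\Big(T^2|\omega|_{\rm st}^2+2T\Psi_\omega(T;y,x)+o(T)\Big)^{1/2}=T|\omega|_{\rm st}+\frac{\Psi_\omega(T;y,x)}{|\omega|_{\rm st}}+o(1).\qedhere
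\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
For $t\ge\ep$, the bound $|u_i^\ep-u|\le C\ep$ follows from \eqref{HL}, \eqref{rep} and Proposition \ref{burago}. For $t\le\ep$, both functions are within $Ct$ of $g$.

Fix $y,s,i$ and write $\lambda=1/\ep$. We have to apply Lemma \ref{ap} to
\[
U(\lambda)=\min_{(\zeta,j)\in X}\Big\{\lambda g(\zeta)+m_{\lambda t+s}\big((\lambda\zeta,j),(\lambda x+y,i)\big)\Big\}-\lambda u(x,t),
\]
which is bounded and continuous for large $\lambda$. Let $(\zeta_\lambda,j_\lambda)$ be a minimizer. By Proposition \ref{burago}, as $\lambda\to\infty$ the points $\zeta_\lambda$ approach the compact set $Z$ of minimizers in \eqref{HL}.

Fix $\delta\in(0,1)$. For $\zeta_0\in Z$, take $\eta,T_0,B$ from Theorem \ref{insert} with $\omega=(x-\zeta_0)/t$. Let $O$ be an open ball centered at $\zeta_0$, of radius less than $\eta t/2$, on which \eqref{star} holds. Suppose that $\lambda$ is large and $\zeta_\lambda\in O$. Then Theorem \ref{insert} applies to
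\[
T=\lambda t+s,\qquad a=(\lambda\zeta_\lambda,j_\lambda),\qquad b=(\lambda x+y,i).
\]
Let $\sigma$ satisfy
\begin{equation}\label{sigma}
\sigma t\in B,\qquad\|\sigma\zeta_0\|<\delta,\qquad\sigma t\ge T_0,
\end{equation}
and put $\zeta'=(\lambda\zeta_\lambda+\sigma\zeta_0)/(\lambda+\sigma)$. By \eqref{star},
\[
(\lambda+\sigma)g(\zeta')\le\lambda g(\zeta_\lambda)+\sigma g(\zeta_0).
\]
By periodicity, Lemma \ref{lip} and Theorem \ref{insert},
\[
m_{T+\sigma t}(a+\sigma\zeta_0,b+\sigma x)\le m_{T+\sigma t}(a,b+\sigma t\omega)+C\delta\le m_T(a,b)+\sigma t\oL(\omega)+C\delta,
\]
with $C$ independent of $\delta$ and $\zeta_0$. Use $(\zeta',j_\lambda)$ as a competitor for $U(\lambda+\sigma)$. Since $g(\zeta_0)+t\oL(\omega)=u(x,t)$, we obtain $U(\lambda+\sigma)\le U(\lambda)+C\delta$.

Finitely many balls $O$ cover $Z$, and their union contains $\zeta_\lambda$ for all large $\lambda$. The corresponding conditions \eqref{sigma} hold for all large $\sigma$ in a single Bohr set. So Lemma \ref{ap} applies.
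\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
\textbf{Step I: Almost periodicity.} Let $b=(x,i)$ and
\[
U(t)=\min_{a=(\zeta,j)}\{g(\zeta)+m_t(a,b+t\omega)\}-t\oL(\omega),\qquad t\ge1.
\]
Only bounded values of $q=\omega+(x-\zeta)/t$ matter. For these, by Proposition \ref{burago},
\begin{equation}\label{split}
g(\zeta)+m_t(a,b+t\omega)-t\oL(\omega)=\big[g(\zeta)-P\cdot\zeta\big]+t\big[\oL(q)-P\cdot q+\oH(P)\big]+O(1).
\end{equation}
The first two terms on the right are bounded below, and the choice $a=b$ shows that $U$ is bounded above. Hence $U$ is bounded, and both terms are bounded at a minimizer. It follows that $q\to\omega$ along minimizers. In case (a) this is because the second bracket vanishes only at $\omega$, and in case (b) because $\zeta$ stays bounded. Theorem \ref{insert}, with the same starting point $a$, and Lemma \ref{ap} now give $U=\Psi+o(1)$.

\textbf{Step II: Convergence.} Let $\omega=0$ and let the $H_i$ be strictly convex. Then $\oL(0)=-\oH(P)$, and $D_vL_i$ exists and is continuous. We reparametrize minimizers, as in \cite{DS}.

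For large $t$, take a minimizer $a$ and a path from $a$ to $b$ with action at most $m_t(a,b)+1/t$. By Lemma \ref{lip} there is $R$, independent of $t$, such that $J=\{|\dot\gamma|\le R\}$ has measure $|J|\ge t/2$. For $|\sigma|\le1/2$, multiply the time spent on $J$ by $1+\sigma$. The new path has duration $t+\sigma|J|$, and the quantity (action)${}+\oH(P)\cdot{}$(duration) increases by
\[
\Phi(\sigma)=\int_J\Big[(1+\sigma)L_{i(\cdot)}\Big(\gamma,\frac{\dot\gamma}{1+\sigma}\Big)-L_{i(\cdot)}(\gamma,\dot\gamma)+\sigma\oH(P)\Big].
\]
The function $\Phi$ is convex, and $\Phi(0)=0$. For the new path that quantity is at least $P\cdot(b-a)-C$, by Proposition \ref{burago}. For the original path it is at most $P\cdot(b-a)+C$, because the second term in \eqref{split} is bounded. Hence $\Phi\ge-C$.

By uniform continuity of $D_vL_i$ on compact sets, $\Phi(h)+\Phi(-h)\le|J|\,h\,\vartheta(h)$ for $0<h\le1/2$, where $\vartheta$ is independent of $t$ and $\vartheta(0^+)=0$. For fixed $s,h>0$ and large $t$, convexity gives
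\[
U(t+s)-U(t)-\frac1t\le\Phi\Big(\frac s{|J|}\Big)\le\frac s{h|J|}\Phi(h)\le s\vartheta(h)+\frac{Cs}{ht}.
\]
Let $t\to\infty$ and then $h\to0$. By Remark \ref{unif}, $\Psi(\cdot+s)\le\Psi$ for every $s>0$. A monotone almost periodic function is constant.
\end{proof}

\begin{Remark}
Suppose that the $H_i$ are strictly convex and that $\oH$ is differentiable at $0$. Then $u_i^1(\cdot,t)+t\oH(0)$ converges locally uniformly for all bounded Lipschitz data if and only if $D\oH(0)=0$. Sufficiency is Theorem \ref{large}. If $\omega=D\oH(0)\ne0$, take the $1$-Lipschitz function $g(x)=M\sin\log(M+|x|)$. Then $u(0,t)+t\oH(0)=g(-t\omega)+o(1)$, while $|u_i^1-u|\le C$ with $C$ independent of $M$. So convergence fails for $M>C$.
\end{Remark}

\section{Optimality of the results}\label{secex}

Both examples concern a single equation. The first one shows that the first-order term need not be a continuous periodic function of $x/\ep$ and $t/\ep$, as the formal two-scale expansion would suggest. No finite number of extra phases repairs this.

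\begin{Proposition}
For $n=3$ there are a strictly convex Hamiltonian, a convex datum $g$ and a point $(x,t)$ for which the function $\Psi=\Psi_1(\,\cdot\,;0,0)$ of Theorem \ref{hom} is not of the form $\Psi(T)=F(T\theta)$, with $\theta\in\R^s$ and $F\in C(\T^s)$.
\end{Proposition}

\begin{proof}
Identify $\R^3$ with $\R\times\mathbb C$. For a $2$-adic integer $j$, let
\[
\gamma_j(t)=\Big(t,\ \sum_{l\ge1}8^{-l}\big(e^{2\pi\mathrm i(t+j)/2^l}-1\big)\Big).
\]
If $j\not\equiv j'$ modulo $2^l$, then $|\gamma_j(t)-\gamma_{j'}(t)|\ge8^{-l}$; otherwise $|\gamma_j(t)-\gamma_{j'}(t)|\le8^{-l}$. Also $\gamma_j(t)+e_1=\gamma_{j-1}(t+1)$. These curves and their translates by $\{0\}\times\Z^2$ are disjoint, and they form a closed periodic set $\Gamma$. Their velocities extend to a continuous periodic vector field $W$. Put
\[
L(y,v)=\tfrac12|v-W(y)|^2+\dist(y,\Gamma),\qquad H(y,p)=\tfrac12|p|^2+W(y)\cdot p-\dist(y,\Gamma).
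\]
Then $\oL(e_1)=0$. Take $(x,t)=(e_1,1)$ and $g=M|\cdot|$. For large $M$, Lemma \ref{lip} and \eqref{semi} show that the infimum in \eqref{rep} is attained at $\zeta=0$ when $\ep\le1$. Thus $m_T(0,Te_1)=\Psi(T)+o(1)$.

Let $T$ be a positive integer. Then $0=\gamma_0(0)$ and $Te_1=\gamma_{-T}(T)$. If $2^l$ divides $T$, following $\gamma_0$ and using Lemma \ref{lip} gives $0\le m_T(0,Te_1)\le C8^{-l}$.

Suppose that $2^l$ does not divide $T$. The union of the curves with $j\equiv0$ modulo $2^l$ is at positive distance from the rest of $\Gamma$. So every path from $0$ to $Te_1$ travels a fixed length in a region where $\dist(\cdot,\Gamma)$ is bounded below, and there $L\ge c|v|$. Hence $m_T(0,Te_1)\ge c_l>0$.

The restriction of $\Psi$ to an arithmetic progression is an almost periodic sequence, so these bounds pass to $\Psi$. We get $\Psi(0)=0$, and $\Psi\ge c_{l+1}$ on the odd multiples of $2^l$. Assume that $\Psi(T)=F(T\theta)$. The closures of $2^l\Z\theta$ form a decreasing sequence of closed subgroups of $\T^s$, which is eventually constant. For large $l$, the odd multiples of $2^l\theta$ therefore come arbitrarily close to $0$. This is a contradiction.
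\end{proof}

\begin{Proposition}
For $n=2$ and $g(x)=\cos x_1-1$, there is a Hamiltonian satisfying {\rm(H\ref{prel}.1)} and {\rm(H\ref{prel}.2)} for which $U(T)=T\big(u^{1/T}(0,1)-u(0,1)\big)$ is not of the form $\Psi(T)+o(1)$ with $\Psi$ almost periodic.
\end{Proposition}

\begin{proof}
Let $\beta_l=1/l!$. Let $G$ be the even convex function which equals $s^2$ at $s=0$, at $s=\pm\beta_l$ and for $|s|\ge1$, and is affine on each $[\beta_{l+1},\beta_l]$. Then $G(s)\ge s^2$. Let $H$ be the Legendre transform of
\[
L(y,v)=L_0(v)+v_2\cos(2\pi y_2),\qquad L_0(v)=\max\{G(v_1),|v_2|\}+v_2^2 .
\]
The oscillating term is a total derivative, so $\oL=L_0$. The function $F=L_0+g$ satisfies $F(0)=0$ and
\[
F(\zeta)\ge\tfrac12G(\zeta_1),\qquad F(\zeta)\ge|\zeta_2|-\tfrac12\zeta_1^2 .
\]
Therefore $u(0,1)=0$ and
\[
U(T)=\min_\zeta\Big\{TF(\zeta)-\frac{\sin(2\pi T\zeta_2)}{2\pi}\Big\}\le0 .
\]
For $T=1/(4\beta_l^2)$, the choice $\zeta=(\beta_l,\beta_l^2)$ gives $U(T)\le\frac18-\frac1{2\pi}+o(1)$. Hence $\liminf_{T\to\infty}U(T)<0$.

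Now let $\sigma_l=\beta_l\beta_{l+1}$ and $1/\sigma_l\le T\le2/\sigma_l$. At a minimizer $TF(\zeta)\le1/(2\pi)$, so by convexity of $G$,
\[
(\beta_l+\beta_{l+1})|\zeta_1|-\sigma_l\le G(\zeta_1)\le1/T\le\sigma_l .
\]
Thus $|\zeta_1|\le2\beta_{l+1}$, and $U(T)\ge-T\zeta_1^2/2\ge-4/(l+1)$. So $U$ tends to zero on a sequence of intervals whose lengths tend to infinity. An almost periodic function with this property vanishes identically. If $U=\Psi+o(1)$, we would get $U\to0$, which contradicts $\liminf U<0$.
\end{proof}

\end{document}
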